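\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mus}{\mu^{\mathrm{sym}}}

\begin{document}

\title{Symmetric Chudnovsky-Chudnovsky interpolation\\
in optimal degree on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randriambololona showed that interpolation on a curve of genus $g$ over
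$\F_q$ multiplies in an algebra of dimension $n$ using evaluations of total
degree $2n+g-1$, and that the algorithm can be made symmetric when the curve
has more than $5g$ rational points. We prove that for $q\geq8$ the resulting
symmetric bound holds for every curve, with no loss in the degree. This rests
on three results:
\begin{itemize}
\item A Riemann-Roch system with multipliers $t_j$ is solvable up to degree
exactly $g-1$ whenever $\sum t_j^2<(\sqrt q-1)^2$, whatever the torsion of
the class group and the number of points.
\item The system behind symmetric multiplication is solvable in optimal degree
on all curves over $\F_q$ if and only if $q=8$ or $q\geq11$.
\item Over $\F_9$ it can fail only in genus $1$, $3$ or $5$, and only on
curves that may be replaced by the projective line.
\end{itemize}
\end{abstract}

\tableofcontents

\section*{Introduction}

The method of Chudnovsky and Chudnovsky \cite{ChCh} multiplies two elements of
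a finite algebra by lifting them to functions on a curve, evaluating these
functions at points of small degree, multiplying the values, and
interpolating. Let $X$ be a curve of genus $g$ over $\F_q$, let $Q$ be a closed
point of degree $m$, and let $G$ be the effective divisor along which one
evaluates. To obtain a \emph{symmetric} algorithm for $\F_{q^m}[t]/(t^l)$, one
looks for a divisor $D$ such that
\begin{equation}\label{system}
D-lQ\ \text{ is non-special}\qquad\text{and}\qquad 2D-G\ \text{ has no section.}
\end{equation}
By the Riemann-Roch theorem this is possible only if
\begin{equation}\label{optimal}
\deg G\geq 2ml+g-1 .
\end{equation}
We study whether \eqref{optimal} is also sufficient.

Shparlinski, Tsfasman and Vladut \cite{STV} asserted that it is,
asymptotically, and Ballet \cite{Ballet} asserted it exactly. Cascudo, Cramer
and Xing noticed that the counting argument in these papers overlooks the
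$2$-torsion of the class group. Three remedies have been proposed (see also the
survey \cite{survey}):
\begin{enumerate}[a)]
\item One can include the torsion in the count \cite{CCX}. This requires a
margin in \eqref{optimal} that grows with the rank of the $2$-torsion.
\item One can give up symmetry and use two divisors in place of $D$. Then
\eqref{optimal} suffices on every curve for $q>5$, by Randriambololona's
theorem \cite[Th.~5.2.a)]{R12}.
\item One can build $D$ one rational point at a time \cite{R13}. This keeps
both symmetry and \eqref{optimal}, provided $|X(\F_q)|>5g$
\cite[Th.~5.2.c)]{R12}. The constant $5$ is lowered slightly in \cite{R11}.
\end{enumerate}
The hypothesis in c) is a strong one. For $q<36$ the Drinfeld-Vladut bound
leaves only finitely many curves that satisfy it. For any $q$ it excludes the
curves that owe their usefulness to points of higher degree, such as modular
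curves over prime fields. The extension of c) to these curves is stated as an
open question in \cite[\S3.4]{R19}.

\medskip

Our main result is Theorem~\ref{main}. It says that \emph{for $q\geq8$, the
symmetric bound of \cite[Th.~5.2.c)]{R12} holds under \eqref{optimal} for every
curve}, with no assumption on the number of rational points, on the genus, or
on the class group.

The proof does not count the bad classes $[D]$. They all lie on a divisor of
the Jacobian $J$ numerically equivalent to $5\Theta$, and we show that so small
a divisor cannot contain $J(\F_q)$. The reason is that $J(\F_q)$ is the kernel
of $F-1$, where $F$ is the Frobenius endomorphism, and that for a suitable
translate of $\Theta$, a section of $(F-1)^*\Theta$ is determined by its values
on this kernel. This argument applies to any Riemann-Roch system
(Theorem~\ref{RR}), and it solves \eqref{system} for $q\geq11$. For $q=8$ and
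$q=9$ we write multiplication by $2$ on $J(\F_q)$ as the restriction of an
inseparable endomorphism, namely $2$ and $3-F$ respectively. The corresponding
part of the divisor can then be divided by the characteristic.

Section~\ref{sec:obstructed} shows that for $q\leq7$ and for $q=9$ there are
curves on which \eqref{optimal} does not suffice to solve \eqref{system}. So we
determine exactly the fields over which it always suffices. We do not decide
whether the complexity bound itself remains true for $q\leq7$. Also, unlike c),
our argument gives no efficient way of finding $D$.

\medskip

\emph{Conventions.} The characteristic of $\F_q$ is $p$. Curves are smooth,
projective and geometrically irreducible. Divisors on a curve $X$ are defined
over $\F_q$ unless we say otherwise. We write $\ell(D)=h^0(X,D)$ and
$i(D)=h^1(X,D)$. The set of divisor classes of degree $k$ is $\Cl^k(X)$, which
is non-empty by F.~K.~Schmidt's theorem. The number of closed points of degree
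$d$ is $B_d(X)$. Divisors on an abelian variety are taken over the algebraic
closure. Our references are \cite{Stichtenoth} for curves and
\cite{Mumford,Milne} for abelian varieties.

\section{Symmetric algorithms and auxiliary divisors}

\begin{definition}
A \emph{symmetric multiplication algorithm} of length $n$ for a commutative
$\F_q$-algebra $\cA$ consists of linear forms $\phi_1,\dots,\phi_n$ on $\cA$
and elements $a_1,\dots,a_n\in\cA$ such that
\[
xy=\sum_{j=1}^n\phi_j(x)\phi_j(y)\,a_j\qquad\text{for all }x,y\in\cA .
\]
We write $\mus_q(m,l)$ for the least such $n$ when $\cA=\F_{q^m}[t]/(t^l)$, and
we put $\mus_q(m)=\mus_q(m,1)$.
\end{definition}

We use the interpolation method in the following form.

\begin{proposition}[{\cite[Th.~3.5]{R12}}]\label{interp}
Let $Q$ be a closed point of degree $m$ on a curve $X$, and let
$G=\sum u_jP_j$ be an effective divisor, where the $P_j$ are distinct closed
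points. If \eqref{system} has a solution $D$, then
\[
\mus_q(m,l)\leq\sum_j\mus_q(\deg P_j,u_j).
\]
\end{proposition}

\begin{definition}
A curve $X$ of genus $g$ is \emph{unobstructed} if, for all divisors $R$ and
$G$ with $\deg G\geq2\deg R+g-1$, there is a divisor $D$ such that
\[
i(D-R)=\ell(2D-G)=0 .
\]
Otherwise $X$ is \emph{obstructed}.
\end{definition}

\begin{remark}\label{reform}
In degree $g-1$ we have $\ell=i$. So it is enough to find $D$ such that
\begin{equation}\label{system2}
\deg D=\deg R+g-1,\qquad \ell(D-R)=0,\qquad \ell(2D-G)=0 .
\end{equation}
For this value of $\deg D$, both $D-R$ and $2D-G$ have degree at most $g-1$. In
particular, curves of genus $0$ are unobstructed. When $\deg G=2\deg R+g-1$,
the Riemann-Roch theorem allows no other value of $\deg D$.
\end{remark}

\section{Rational points of the Jacobian outside a divisor}

\begin{lemma}\label{kernel}
Let $J$ be an abelian variety of dimension $g\geq1$ over an algebraically
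closed field $K$, and let $\Theta$ be an effective divisor defining a principal
polarization. Let $\varphi:J\to J$ be a separable isogeny, with kernel
$\Gamma$. If $Z$ is an effective divisor such that $\varphi^*\Theta-Z$ is
ample, then
\[
|\Gamma\setminus Z|\ \geq\ \frac{(\varphi^*\Theta-Z)^g}{g!}\ >\ 0 .
\]
\end{lemma}

\begin{proof}
Put $h=|\Gamma|$. The statement depends only on the numerical class of
$\Theta$. After a translation we may therefore assume that $\Theta$ contains
none of the finitely many points of $J$ killed by $h$. In particular
$0\notin\Theta$, so $\varphi^*\Theta$ does not meet $\Gamma$. Let
\[
L=\{f\in K(J)^\times:\ \dv f+\varphi^*\Theta\geq0\}\cup\{0\}.
\]
Every $f\in L$ is regular at the points of $\Gamma$. We claim that the
evaluation map $L\to K^\Gamma$ is injective.

The group $\Gamma$ acts on $L$ by translation and preserves the kernel of this
map. Suppose the kernel is non-zero. Since $\Gamma$ is commutative and $K$ is
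algebraically closed, the kernel contains a common eigenvector $f$. (This does
not require $h$ to be prime to the characteristic.) The effective divisor
$\dv f+\varphi^*\Theta$ is invariant under $\Gamma$ and contains $\Gamma$.
Since $\varphi$ is an \'etale Galois covering with group $\Gamma$, we get
\[
\dv f+\varphi^*\Theta=\varphi^*E
\]
with $E$ effective and $0\in E$. The eigenvalues are $h$-th roots of unity, so
$f^h$ is invariant, say $f^h=\varphi^*f_1$. Hence $h(E-\Theta)=\dv f_1$.

The N\'eron-Severi group of $J$ is torsion-free, so the class of $E-\Theta$ is
a point of $\Pic^0(J)$ killed by $h$. As the polarization is principal, $E$ is
linearly equivalent to a translate $\Theta+a$ with $ha=0$. As
$h^0(J,\Theta+a)=1$, we even have $E=\Theta+a$. Then $0\in E$ gives
$-a\in\Theta$, contrary to our choice of $\Theta$. This proves the claim.

Now consider the subspace of $L$ defined by $\dv f+\varphi^*\Theta\geq Z$. Its
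elements vanish on $\Gamma\cap Z$, so by the claim it embeds in
$K^{\Gamma\setminus Z}$. Its dimension is $h^0(J,\varphi^*\Theta-Z)$, which
equals $(\varphi^*\Theta-Z)^g/g!$ by the Riemann-Roch and vanishing theorems
\cite[\S16]{Mumford}.
\end{proof}

\begin{remark}
The study of $L$ through the action of $\Gamma$ is classical in the theory of
theta functions, see \cite[\S23]{Mumford}. Over $\mathbb{C}$, when $\varphi$ is
multiplication by $n$ and $Z$ is a translate of $\Theta$, the lemma says that
at least $(n^2-1)^g$ points killed by $n$ lie outside $Z$. This case is a
theorem of Pareschi \cite{Pareschi}, proved with semihomogeneous vector
bundles.
\end{remark}

From now on $J$ is the Jacobian of a curve $X$ of genus $g\geq1$ over $\F_q$,
so that $J(\F_q)=\Cl^0(X)$, and $\Theta$ is a theta divisor. A divisor $Z$ on
$J$ defines a homomorphism $\lambda_Z$ from $J$ to its dual, and hence an
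endomorphism $e(Z)=\lambda_\Theta^{-1}\lambda_Z$ of $J$. We recall the
following facts \cite[\S\S16, 20, 21]{Mumford}, where $\dagger$ is the Rosati
involution.
\begin{itemize}
\item The map $e$ is additive and depends only on the numerical class. We have
$e(\alpha^*\Theta)=\alpha^\dagger\alpha$ for every endomorphism $\alpha$.
\item The divisor $Z$ is ample if and only if all roots of the characteristic
polynomial of $e(Z)$ are positive. Moreover $(Z^g/g!)^2=\deg e(Z)$.
\item The Frobenius endomorphism $F$ satisfies $F^\dagger F=q$. Its
characteristic polynomial is $\prod_{i=1}^g(T^2-s_iT+q)$, with $s_i$ real and
$|s_i|\leq2\sqrt q$. That of $S=F+F^\dagger$ is $\prod_{i=1}^g(T-s_i)^2$.
\end{itemize}

\begin{proposition}\label{outside}
Let $Z$ be an effective divisor on $J$ such that $e(Z)=f(S)$, where
$f\in\mathbb{Z}[T]$. Suppose that $f(s_i)<q+1-s_i$ for all $i$. Then
\[
|J(\F_q)\setminus Z|\ \geq\ \prod_{i=1}^g\bigl(q+1-s_i-f(s_i)\bigr)\ >\ 0 .
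\]
\end{proposition}

\begin{proof}
The isogeny $\varphi=F-1$ is separable and its kernel is $J(\F_q)$. We have
$\varphi^\dagger\varphi=q+1-S$, hence $e(\varphi^*\Theta-Z)=q+1-S-f(S)$. The
characteristic roots of this endomorphism are the positive numbers
$q+1-s_i-f(s_i)$, each taken twice. So Lemma~\ref{kernel} applies and gives the
stated product.
\end{proof}

The next two lemmas provide the divisors $Z$ that we need.

\begin{lemma}\label{translate}
For every divisor $A$ on $X$ of degree at most $g-1$, there is a translate
$\Theta_A$ of $\Theta$ such that $\ell(A+x)=0$ for all
$x\in J(\F_q)\setminus\Theta_A$.
\end{lemma}

\begin{proof}
Choose an effective divisor $E$ over $\overline{\F}_q$ with $\deg(A+E)=g-1$.
Take for $\Theta_A$ the locus of $x\in J$ such that the class $A+E+x$ is
effective.
\end{proof}

\begin{lemma}\label{root}
Let $\alpha$ be an endomorphism of $J$ whose differential is zero. Let $E$ be
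an effective divisor that does not contain $\alpha(J)$. Then $\alpha^*E=pZ$ for
an effective divisor $Z$.
\end{lemma}

\begin{proof}
If $f$ is a local equation of $E$, then $f\circ\alpha$ is a local equation of
$\alpha^*E$, and its differential vanishes. On a smooth variety over a perfect
field, a rational function with zero differential is a $p$-th power.
\end{proof}

\section{Solving Riemann-Roch systems}

Following \cite{CCX}, a \emph{Riemann-Roch system} is a set of conditions
$\ell(A_j+t_jD)=0$ on an unknown divisor $D$. A solution of degree $k$ can
exist only if $\deg A_j+t_jk\leq g-1$ for all $j$.

\begin{definition}
The \emph{weight} of a non-zero integer $t$ is $w(t)=t^2/p^a$, where $p^a$ is
the largest power of $p$ dividing $t$.
\end{definition}

\begin{theorem}\label{RR}
Let $X$ be a curve of genus $g\geq1$ over $\F_q$. Let $A_1,\dots,A_r$ be
divisors on $X$, let $t_1,\dots,t_r$ be non-zero integers, and let $k$ be an
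integer such that
\[
\deg A_j+t_jk\leq g-1\qquad(1\leq j\leq r).
\]
Put $w=w(t_1)+\dots+w(t_r)$, and suppose that
\begin{equation}\label{threshold}
w<(\sqrt q-1)^2 .
\end{equation}
Then there is a divisor $D$ of degree $k$ such that $\ell(A_j+t_jD)=0$ for all
$j$. More precisely, there are at least $\prod_i(q+1-s_i-w)$ solutions in
$\Cl^k(X)$.
\end{theorem}

\begin{proof}
Fix a divisor $D_0$ of degree $k$. Let $\Theta_j$ be the translate of $\Theta$
that Lemma~\ref{translate} attaches to $A_j+t_jD_0$, and let $p^{a_j}$ be the
largest power of $p$ dividing $t_j$. Multiplication by $p$ is surjective and
has zero differential. So $a_j$ applications of Lemma~\ref{root} give
\[
[t_j]^*\Theta_j=p^{a_j}Z_j
\]
with $Z_j$ effective. Since $e([t_j]^*\Theta_j)=t_j^2$, we have
$e(Z_j)=w(t_j)$.

Put $Z=Z_1+\dots+Z_r$, so that $e(Z)=w$. We have
$q+1-s_i\geq(\sqrt q-1)^2>w$ for all $i$. By Proposition~\ref{outside}, at
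least $\prod_i(q+1-s_i-w)$ points $x\in J(\F_q)$ lie outside $Z$. Such a point
satisfies $t_jx\notin\Theta_j$ for all $j$, so the class $D_0+x$ is a solution.
\end{proof}

\begin{corollary}\label{large}
If $q=8$ or $q\geq11$, every curve over $\F_q$ is unobstructed.
\end{corollary}

\begin{proof}
By Remark~\ref{reform} we may assume $g\geq1$, and we have to solve
\eqref{system2}, whose multipliers are $1$ and $2$. If $q$ is odd, then
$w=5<(\sqrt{11}-1)^2=5.36\ldots$ If $q$ is even, then
$w=3<(\sqrt8-1)^2=3.34\ldots$
\end{proof}

\begin{remark}
For every square $q$, the strict inequality \eqref{threshold} cannot be
weakened. Indeed there is an elliptic curve with $F=\sqrt q$
\cite[Th.~4.1]{Waterhouse}. Its rational points are killed by $t=\sqrt q-1$, so
the equation $\ell(tD)=0$ has no solution of degree $0$. Here
$w(t)=(\sqrt q-1)^2$.

On the other hand, for $1\leq t<\sqrt q-1$ the theorem solves $\ell(tD-G)=0$
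with $\deg D=\lfloor(\deg G+g-1)/t\rfloor$ on every curve. This is the equation
in Xing's construction of frameproof codes \cite{Xing}. The case $t\geq3$ is
mentioned as open in the introduction of \cite{R12}.
\end{remark}

\section{The field with nine elements}

For $q=9$ we have $(\sqrt q-1)^2=4<5$, so Theorem~\ref{RR} does not apply to
\eqref{system2}. We will replace multiplication by $2$ with $3-F$, which has the
same effect on rational points. This endomorphism need not be surjective, so we
must know that its image does not lie in a translate of $\Theta$. In
characteristic $0$ the following lemma is contained in \cite{DF}. We give a
proof that is valid in any characteristic.

\begin{lemma}\label{subvariety}
If $\Theta$ contains a translate of an abelian subvariety $C$ of $J$, then
$2\dim C\leq g-1$.
\end{lemma}

\begin{proof}
We work over $\overline{\F}_q$ and may assume $g\geq2$. Put $c=\dim C$, so that
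$c\leq g-1$. Embed $X$ in $J$ and let
\[
\sigma:X^{g-1}\to J
\]
be the sum map, whose image is a translate of $\Theta$. Let $\pi:J\to J/C$ be
the projection, which is smooth. By hypothesis, some fibre of $\pi\sigma$ has
an irreducible component $Y$ of dimension at least $c$.

At every point $(x_1,\dots,x_{g-1})$ of $Y$, the tangent map of $\pi\sigma$ has
rank at most $g-1-c$, which is less than $\dim J/C$. So there is a non-zero
invariant $1$-form $\omega$ on $J/C$ whose pull-back to $X^{g-1}$ vanishes at
this point. This means that its pull-back $\omega_X$ to $X$ vanishes at each
$x_j$.

Now $\omega_X\neq0$, because $\pi$ is smooth and the restriction map
$H^0(J,\Omega^1)\to H^0(X,\Omega^1)$ is bijective \cite[Prop.~2.2]{Milne}. So a
given $\omega$ accounts for only finitely many points of $Y$. The forms
$\omega$, taken up to scalars, make up a projective space of dimension $g-c-1$.
Hence $c\leq\dim Y\leq g-c-1$.
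\end{proof}

For a curve $X$ over $\F_9$, let $b(X)$ be the number of indices $i$ such that
$s_i=6$.

\begin{theorem}\label{nine}
Let $X$ be a curve of genus $g\geq1$ over $\F_9$ such that $2b(X)\leq g$. Then
$X$ is unobstructed. More precisely, if $\deg G\geq2\deg R+g-1$, at least $3^g$
divisor classes satisfy \eqref{system2}.
\end{theorem}

\begin{proof}
Put $\alpha=3-F$. The number $3$ is a root of multiplicity $2b(X)$ of the
characteristic polynomial of $F$, so $\ker\alpha$ has dimension at most $b(X)$.
Hence $2\dim\alpha(J)\geq g$. By Lemma~\ref{subvariety}, no translate of
$\Theta$ contains $\alpha(J)$.

Fix a divisor $D_0$ of degree $\deg R+g-1$. Let $\Theta_1$ and $\Theta_2$ be
the translates of $\Theta$ that Lemma~\ref{translate} attaches to $D_0-R$ and
$2D_0-G$. In characteristic $3$, both $3$ and $F$ have zero differential. So
Lemma~\ref{root} gives
\[
\alpha^*\Theta_2=3Z_2
\]
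with $Z_2$ effective. From $\alpha^\dagger\alpha=(3-F^\dagger)(3-F)=18-3S$ we
get $e(Z_2)=6-S$. Thus $Z=\Theta_1+Z_2$ satisfies $e(Z)=7-S$, and
\[
(q+1-s_i)-(7-s_i)=3\qquad\text{for all }i .
\]
By Proposition~\ref{outside}, at least $3^g$ points $x\in J(\F_9)$ lie outside
$Z$. Such a point satisfies $x\notin\Theta_1$ and
$2x=\alpha(x)\notin\Theta_2$, so the class $D_0+x$ solves \eqref{system2}.
\end{proof}

The remaining curves have small genus and few points.

\begin{lemma}\label{few}
Let $X$ be a curve of genus $g\geq1$ over $\F_9$ such that $2b(X)>g$. Then:
\begin{enumerate}[a)]
\item $g\in\{1,3,5\}$;
\item $B_d(X)\leq B_d(\PP^1)$ for all $d\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=b(X)$ and $c=g-b$, so that $c\leq b-1$. Put $N_d=|X(\F_{9^d})|$.

For a), we have $N_1=10-\sum s_i$ and $N_2=82-\sum(s_i^2-18)$. First,
$0\leq N_1\leq10-6b+6c$ forces $c=b-1$, that is, $g=2b-1$. Next, the polynomial
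$s^2+10s-18$ takes the value $78$ at $s=6$ and is at least $-43$ on
$\mathbb{R}$. Hence
\[
0\leq10N_1+N_2=182-\sum_i(s_i^2+10s_i-18)\leq182-78b+43c=139-35b,
\]
which gives $b\leq3$.

For b), Frobenius has $2b$ eigenvalues equal to $3$, and its $2c$ other
eigenvalues have absolute value $3$. So
\[
dB_d(X)\leq N_d\leq9^d+1-2(b-c)\,3^d=9^d+1-2\cdot3^d .
\]
On the other hand, counting the generators of $\F_{9^d}$ over $\F_9$ gives
\[
dB_d(\PP^1)\geq9^d-\sum_{1\leq j\leq d/2}9^j\geq9^d-\tfrac98\cdot3^d .
\]
The claim follows since $\frac78\cdot3^d\geq1$.
\end{proof}

\section{Removing the condition on the number of points}

\begin{theorem}\label{main}
Let $q\geq8$. Let $X$ be any curve of genus $g$ over $\F_q$, let $m,l\geq1$,
and suppose that $X$ has a closed point of degree $m$. Let $n_{d,u}$, for
$d,u\geq1$, be non-negative integers, only finitely many of them non-zero, such
that
\[
\sum_un_{d,u}\leq B_d(X)\quad\text{for all }d,
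\qquad\text{and}\qquad
\sum_{d,u}n_{d,u}\,du\geq2ml+g-1 .
\]
Then
\[
\mus_q(m,l)\leq\sum_{d,u}n_{d,u}\,\mus_q(d,u).
\]
\end{theorem}

\begin{proof}
Suppose first that $X$ is unobstructed. By the first hypothesis on the
$n_{d,u}$, there is an effective divisor $G$ in which, for all $d$ and $u$,
exactly $n_{d,u}$ closed points of degree $d$ occur with multiplicity $u$. By
the second, $\deg G\geq2ml+g-1$. Take $R=lQ$, where $Q$ is a closed point of
degree $m$. Then \eqref{system} has a solution, and Proposition~\ref{interp}
gives the bound.

Suppose now that $X$ is obstructed. Then $g\geq1$, we have $q=9$ by
Corollary~\ref{large}, and $2b(X)>g$ by Theorem~\ref{nine}. By
Lemma~\ref{few}.b), the same integers $n_{d,u}$ satisfy the hypotheses of the
theorem for $\PP^1$, which has genus $0$ and closed points of every degree.
Since $\PP^1$ is unobstructed, the first case applies.
\end{proof}

As an application we obtain symmetric bounds that hold in every extension
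degree. Part a) below was known for $p\geq7$ \cite[\S2]{R19}. The cases $p=3,5$
of a), and part b), were known only for asymmetric algorithms, see
\cite[Cor.~5.4]{R12} and \cite[\S3.4.1]{R19}.

\begin{corollary}\label{uniform}
Let $p$ be an odd prime. For all $n\geq1$:
\begin{enumerate}[a)]
\item $\displaystyle\mus_{p^2}(n)\leq2\Bigl(1+\frac2{p-2}\Bigr)n$;
\item $\displaystyle\mus_{p}(n)\leq3\Bigl(1+\frac2{p-2}\Bigr)n$, provided
$p\geq11$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $q=p^2$ in case a) and $q=p$ in case b), so that $q\geq9$. If
$n\leq q/2+1$, the projective line gives $\mus_q(n)\leq2n-1$. So we assume
$n>q/2+1$, and in particular $n\geq6$.

Let $\psi(N)=N\prod_{r\mid N}(1+1/r)$, the product being over primes. For $N$
prime to $p$, the modular curve $X=X_0(N)$ over $\F_p$ has genus
$g\leq\psi(N)/12$, and it has at least $(p-1)\psi(N)/12$ points over $\F_{p^2}$
(see \cite[\S4.1]{TV} and \cite[\S2]{R19}). Since $\psi(2^j)=3\cdot2^{j-1}$, we
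can choose $N$ such that
\begin{equation}\label{level}
\frac{24n}{p-2}\leq\psi(N)\leq\frac{48n}{p-2}.
\end{equation}
Then $|X(\F_{p^2})|\geq2n+g$ and $g\leq4n/(p-2)$. Also
\[
2g+1\leq8n+1\leq2\cdot3^{n-1}\leq q^{(n-1)/2}(\sqrt q-1),
\]
so $X$ has a closed point of degree $n$ over $\F_q$, by
\cite[Cor.~V.2.10]{Stichtenoth}.

In case a), Theorem~\ref{main} gives $\mus_q(n)\leq2n+g-1$. In case b), choose
distinct closed points of degree $1$ or $2$ whose degrees add up to $2n+g-1$ or
to $2n+g$. As $\mus_p(1)=1$ and $\mus_p(2)\leq3$, Theorem~\ref{main} gives
$\mus_p(n)\leq\frac32(2n+g)$. In both cases the bound on $g$ concludes the
proof.
\end{proof}

\begin{remark}
For $n>q/2+1$ and any $N$ prime to $p$ satisfying \eqref{level}, the proof
gives the bounds $2n+\psi(N)/12$ and $3n+\psi(N)/8$. So the refinements that
\cite{R19} derives from gaps between primes also hold for symmetric algorithms
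over these fields.
\end{remark}

\section{Obstructed curves}\label{sec:obstructed}

The obstruction used in the next proof is the one that appears in the
hypotheses of \cite[Prop.~4.3.b)]{R12}.

\begin{theorem}\label{classification}
All curves over $\F_q$ are unobstructed if and only if $q=8$ or $q\geq11$.
\end{theorem}

\begin{proof}
One direction is Corollary~\ref{large}. For the other, consider the following
elliptic curves, where $\rho\in\F_4\setminus\F_2$ and $\delta$ is a non-square
in $\F_9$:
\[
\begin{array}{c|l|c}
q&\text{equation}&|X(\F_q)|\\ \hline
2&y^2+y=x^3+x+1&1\\
3&y^2=x^3-x&4\\
4&y^2+y=x^3+\rho&1\\
5&y^2=x^3+x&4\\
7&y^2=x^3-1&4\\
9&\delta y^2=x^3-x&4
\end{array}
\]
In the odd cases the three affine rational points have $y=0$. So in every case
$\Cl^0(X)$ is killed by $2$. Let $O$ be the point at infinity, and take $R=nO$
and $G=2nO$. A solution $D$ would have degree $n$. But then $2D-G=2(D-nO)$ is
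principal, so $\ell(2D-G)=1$.
\end{proof}

By Theorem~\ref{nine} and Lemma~\ref{few}, an obstructed curve over $\F_9$ has
genus $1$, $3$ or $5$. Genus $3$ does occur.

\begin{example}
Let $\zeta\in\F_9$ with $\zeta^2=-1$, and let $X$ be the quartic
\[
\zeta x^4+y^4+z^4=0 .
\]
It is the twist of the Fermat quartic by the involution $\iota:x\mapsto-x$. The
Fermat quartic has $28$ points over $\F_9$, so Frobenius acts on its Jacobian
as $-3$. On the Jacobian of $X$ we thus have $F=-3\iota$, and
\[
2\xi=(3-F)\xi=3(1+\iota)\xi\qquad\text{for all }\xi\in\Cl^0(X).
\]
Hence $2\xi$ is the pull-back of a class of degree $0$ on the quotient
$X/\iota$, which has genus $1$.

Let $P$ be one of the four fixed points of $\iota$, which are rational, and
take $R=nP$ and $G=(2n+2)P$. A solution $D$ would have degree $n+2$, so its
class would be of the form $(n+2)P+\xi$. Then the class $2P+2\xi$ of $2D-G$ is
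the pull-back of a class of degree $1$ on $X/\iota$, and so it is effective.
Thus $X$ is obstructed.
\end{example}

\begin{question}
The only value of $q$ covered by the asymmetric bound \cite[Th.~5.2.a)]{R12}
but not by Theorem~\ref{main} is $q=7$. Does Theorem~\ref{main} hold over
$\F_7$? The case $q=9$ shows that the existence of obstructed curves does not
rule this out.
\end{question}

\end{document}
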